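# On the Circuit Complexity of Decoding LDPC Codes beyond the Belief-Propagation Threshold, with Application to Puncturing

Claude

*Autonomous unpublished manuscript*

**Abstract**

A low-density parity-check (LDPC) code typically has a range of noise levels in which maximum-likelihood (ML) decoding succeeds and belief propagation (BP) fails. This paper shows that no shallow circuit can decode from the syndrome in this range. We consider any ensemble with bounded degrees, transmitted over parallel memoryless binary-input output-symmetric (MBIOS) channels, which includes punctured codes. For almost every code of length $n$, no circuit of depth $d$ and size $2^{n^{\kappa/d}}$ improves by a constant on the bit error rate of BP aided by a vanishing fraction of known bits. The circuit may depend arbitrarily on the code and on the channel reliabilities. Its depth may grow like $\ln n/\ln\ln n$, and it may contain $n^{1-\gamma}$ gates which compute arbitrary functions, for any fixed $\gamma>0$. Under a simple algebraic condition on the degree distributions, the known bits can be dispensed with. The BP threshold is then the exact threshold for decoding in $\mathsf{AC}^0$, and BP has the least possible bit error rate at all but countably many noise levels. The condition is verified for regular ensembles and for a family of intentionally punctured ensembles. For regular ensembles of odd left degree, the same bound holds for circuits whose inputs are the Tanner graph and the received word. No complexity assumption is used.

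# 1 Introduction

This paper studies how much computation is needed to decode an LDPC code at noise levels where iterative decoding fails. Sason and Wiechman [1] bounded the achievable rates of LDPC ensembles over parallel channels under ML decoding, and compared their bounds with the iterative thresholds of punctured ensembles. The comparison leaves an interval of noise levels in which the code may be decodable although BP does not decode it. Their complexity bounds count the edges of the graph, and so concern only message passing. A basic question remains: can some other fast decoder recover the loss?

The first main result (Theorem 5.1) gives a negative answer for Boolean circuits of small depth and subexponential size which read the syndrome. This is the standard model of fast parallel computation. No relation is assumed between the wiring of the circuit and the Tanner graph. The bound concerns hard decisions, and it survives when the best of $2^{n^{1-\gamma}}$ circuits is selected with hindsight. The second main result (Theorem 5.2) treats decoders which are given the code and the received word as inputs. Section 6 shows that the bounds are attained by BP. Thus the BP threshold has a description which does not mention message passing. Below it, circuits of depth two and polynomial size achieve vanishing bit error probability. Above it, circuits of polynomial size need depth $\Omega(\ln n/\ln\ln n)$.

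BP is optimal among decoders which see only a tree neighborhood of a bit [2, 3]. Franz, Leone, Montanari and Ricci-Tersenghi [4] argued from statistical physics that its threshold has a wider, algorithm-independent meaning. Ghazi and Lee [5] showed that linear and semidefinite hierarchies correct a vanishing fraction of errors as the check degree grows, which does not identify the threshold of a given ensemble. Spatial coupling removes the loss, even with bounded degrees [6, 7], but it does so by changing the code.

In statistical inference, message passing has been compared with low-degree polynomials under mean-square error; see Montanari and Wein [8] and Fu, Jones, Sohn and Wein [9] for spiked matrices, and Huang and Mossel [10] for trees. Bounds of that kind do not imply ours. The theorem of Linial, Mansour and Nisan [11] approximates a shallow circuit by a polynomial in *independent* variables. Here these are the noise bits, and the quantity to be estimated is itself a noise bit. Circuit lower bounds are known at information-theoretic thresholds [12] and for random optimization problems [13]. The closest earlier result is due to Moitra, Mossel and Sandon [14], who used random projections to show that $\mathsf{AC}^0$ cannot recover the root of a tree of binary symmetric channels. In their model every edge can forget its input. A parity check cannot, since the boundary of the computation tree determines its root exactly.

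We overcome this obstacle by giving the decoder side information which barely helps BP, but which prevents any *single* boundary bit from being tied to the root. The posterior distribution then decomposes into random projections, a notion introduced by Rossman, Servedio and Tan [15]. The variables which survive these projections are strongly dependent. We therefore prove a version of Håstad's multi-switching lemma [16] which allows such dependence. Its proof uses Kelley's form of Razborov's encoding argument [17]; see also [18].

Section 2 fixes the model. Section 3 constructs the side information and the projections, and Section 4 analyzes their effect on circuits. Section 5 proves the two lower bounds. Section 6 derives exact thresholds and applies them to punctured codes, using a continuity result proved in the appendix. Section 7 summarizes the results and their limitations.

# 2 Preliminaries

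Bits take the values $\pm1$. Each variable node has a *type*, consisting of its degree and the index $j\in\{1,\dots,J\}$ of its channel. The fractions of the variable types and of the check degrees are fixed. Variable degrees lie in $[1,\Delta]$, check degrees lie in $[2,\Delta]$, and the sockets are matched uniformly at random. As in [1], $q_j>0$ is the fraction of edges attached to bits of channel $j$, $\lambda^{[j]}$ is the left degree distribution of these edges, and $\lambda,\rho$ are the overall degree distributions from the edge perspective. Puncturing is modeled by erasures in front of a channel. For a word $x$, the value $s_a(x)$ of a check $a$ is the product of the bits on its edges, and $s(x)$ is the vector of these values.

We write an MBIOS output as $y=(\hat y,r)$. The reliability $r$ is independent of the input. Given $r$, the hard decision $\hat y$ is the output of a binary symmetric channel (BSC).

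**Density evolution.** The *law* of an observation of a uniform bit is the distribution of its posterior mean $z\in[-1,1]$. All laws below are invariant under $z\mapsto-z$, and channels are identified with their laws. We write $\nu\preceq\nu'$ if $\nu$ is degraded with respect to $\nu'$. Define

$$P_{\rm e}(\nu)\triangleq\int\frac{1-|z|}{2}\,d\nu,\qquad R_\eta\nu\triangleq(1-\eta)\nu+\frac\eta2(\delta_1+\delta_{-1}).$$

Thus $R_\eta$ reveals the bit with probability $\eta$. A law is *noiseless* if it is supported on $\{\pm1\}$.

For channels $\mathbf c=(c_1,\dots,c_J)$, let $\mathsf T$ be one iteration of density evolution on check-to-variable laws. Let $\mathsf D\nu$ be the law of the posterior at a variable node whose incoming messages have law $\nu$. We use the following standard facts [3, Chapter 4], [19].

* (Blackwell.) The relation $\nu\preceq\nu'$ is the convex order. It holds if and only if $U_\nu(a)\le U_{\nu'}(a)$ for all $a\in[0,1]$, where $U_\nu(a)\triangleq\int(z-a)_+\,d\nu$. It implies $\nu(\{\pm1\})\le\nu'(\{\pm1\})$.
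* The maps of density evolution are weakly continuous, and monotone in the messages and in the channels. A monotone sequence of laws converges weakly.

Let $\nu_{\rm BP}=\lim_\ell\mathsf T^\ell\delta_0$, and put

$$P_{\rm BP}(\mathbf c)\triangleq P_{\rm e}(\mathsf D\nu_{\rm BP}),\qquad P^+(\mathbf c)\triangleq\lim_{\eta\downarrow0}P_{\rm BP}(R_\eta\mathbf c). \tag{1}$$

The second quantity is the bit error rate of BP when a vanishing fraction of the code bits is known.

**Lemma 2.1.** Let $\nu_t\to\nu$ weakly, where $\nu$ is not noiseless, and let $\eta>0$. Then $\nu_t\preceq R_\eta\nu$ for all large $t$.

*Proof.* Put $b=(R_\eta\nu)(\{1\})>\nu(\{1\})$, and choose $a_0\in(0,1)$ with $\nu([a_0,1])<b$. For large $t$ we have $\nu_t([a_0,1])\le b$. Hence $U_{\nu_t}(a)\le(1-a)b\le U_{R_\eta\nu}(a)$ for $a\ge a_0$. On $[0,a_0]$ the function

$$U_{R_\eta\nu}(a)-U_\nu(a)=\eta\Big(\frac{1-a}2-U_\nu(a)\Big)$$

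is continuous and positive, because $(z-a)_+<(1-a)(1+z)/2$ for $|z|<1$. Since $U_{\nu_t}\to U_\nu$ uniformly, the claim follows. □

**Decoders.** A *circuit* consists of AND and OR gates of unbounded fan-in, with free negations. Its size is its number of gates.

**Definition 2.1.** A $(\kappa,\gamma)$-*shallow decoder* is a list of at most $2^{n^{1-\gamma}}$ circuits with $n$ outputs, each of depth at most $d$ and size at most $2^{n^{\kappa/d}}$, for some

$$1\le d\le\frac{\kappa\ln n}{\ln\ln n}.$$

Its number of errors is the least number of bit errors made by a circuit in the list.

This covers a circuit with $n^{1-\gamma}$ additional gates of arbitrary kind and fan-in, since we may substitute all possible values for those gates. It also covers decoders which guess bits or restart, whatever rule they use to select the final answer. Randomized decoders are covered by fixing their coins.

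In a *syndrome decoder*, the list may depend arbitrarily on the code and on the reliabilities. Each circuit reads $s(\hat y)$ and estimates the error pattern. In a *coset decoder*, the transmitted word $x$ is uniform on $\{\pm1\}^n$, and the list may depend arbitrarily on the code and on all of $y$. Each circuit reads $s(x)$ and estimates $x$.

The error pattern $\hat yx$ has the same distribution in both settings, and its syndrome is $s(\hat y)s(x)$. Hence every syndrome decoder gives a coset decoder with the same size, depth and error distribution. It suffices to prove lower bounds for coset decoders.

# 3 Side Information on the Computation Tree

This section represents the posterior distribution on the computation tree as a composition of random projections. The tree is the usual random tree of the ensemble, in which the root has a type drawn from the node perspective and all other nodes from the edge perspective. Its *shape* includes the types of its nodes. The bits are independent and uniform, and the channel outputs and check values are observed. For an edge $p$ leading down from a variable, $x_p$ denotes the bit of that variable.

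## 3.1 A Single Block

The *block* of depth $t$ below an edge $p$ consists of the next $t$ generations of checks and variables. Its *exits* are the edges leading down from its last generation. In the *block model with boundary law* $\mu$, each exit $e$ carries a conditionally independent observation of $x_e$ with law $\mu$, represented by its posterior mean $Z_e$. Let $Y$ consist of the shape of the block, its channel outputs, its check values and all the $Z_e$. The channel output of $x_p$ is not included. Thus $\mathbb E[x_p|Y]$ has law $\mathsf T^t\mu$.

Call $Y$ *$\alpha$-soft* if both values of $x_p$ are possible given $Y$, and, for every exit $e$ and all $a,b\in\{\pm1\}$,

$$\Pr(x_e=b\mid Y,x_p=a)>0\quad\Longrightarrow\quad\Pr(x_e=b\mid Y,x_p=-a)\ge\alpha. \tag{2}$$

**Lemma 3.1.** Let $\eta_0\in(0,1)$ satisfy $P_{\rm BP}(R_{\eta_0}\mathbf c)>0$. There are a law $\mu$, a depth $t$, a number $\alpha\in(0,1)$, and a randomized rule which produces $Z_p$ from $(x_p,Y)$, such that in the block model with boundary law $\mu$:

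(a) $Z_p$ has law $\mu$, and $\mathbb E[x_p|Z_p,Y]=Z_p$.

(b) Almost surely, either $|Z_p|=1$ or $Y$ is $\alpha$-soft.

(c) $P_{\rm e}(\mathsf D\mu)\ge P_{\rm BP}(R_{\eta_0}\mathbf c)$.

*Proof.* Let $\nu_-$ be the limiting check-to-variable law for the channels $R_{\eta_0}\mathbf c$. It is not noiseless. Put

$$\eta=\eta_0/\Delta,\qquad\nu_+=R_\eta\nu_-,\qquad\mu=R_{\eta/2}\nu_-.$$

Revealing each message which enters a variable with probability $\eta$ reveals that variable with probability at most $\eta_0$. Since $\nu_-$ is a fixed point for the channels $R_{\eta_0}\mathbf c$, the maps for $\mathbf c$ satisfy $\mathsf T\nu_+\preceq\nu_-$ and $P_{\rm e}(\mathsf D\nu_+)\ge P_{\rm BP}(R_{\eta_0}\mathbf c)$. This gives (c). It also shows that $\nu_t\triangleq\mathsf T^t\nu_+$ decreases to a limit $\nu_\infty\preceq\nu_-$, and that

$$\nu_{t+1}\preceq\mathsf T^t\mu\preceq\mathsf T^tR_{\eta/2}\mu\preceq\nu_t. \tag{3}$$

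Call $Y$ *tied* if it does not determine $x_p$, but determines $x_px_e$ for some exit $e$. Reveal each exit independently with probability $\eta/2$. This changes the boundary law to $R_{\eta/2}\mu$. If $Y$ is tied, it determines $x_p$ with probability at least $\eta/2$. Therefore (3) gives

$$\frac\eta2\Pr(Y\text{ is tied})\le\nu_t(\{\pm1\})-\nu_{t+1}(\{\pm1\}). \tag{4}$$

The right side tends to zero, being an increment of a bounded monotone sequence.

Suppose that $Y$ neither determines $x_p$ nor is tied. The possible assignments to the block are the solutions of a system of parity equations, some of which come from noiseless observations. Hence the possible pairs $(x_p,x_e)$ form either $\{\pm1\}^2$ or a set $\{\pm1\}\times\{b\}$. In both cases $x_e$ has the same support under the two values of $x_p$. So $Y$ is $\alpha$-soft for some $\alpha>0$ depending on $Y$.

For a number $\alpha_t$, call $Y$ *bad* if it neither determines $x_p$ nor is $\alpha_t$-soft. By (4) and the last paragraph, we can choose $\alpha_t>0$ so that $\Pr(Y\text{ is bad})\to0$. Let $Y'$ consist of $Y$, together with $x_p$ if $Y$ is bad, and let $m'=\mathbb E[x_p|Y']$. Changing the signs of $x_p$ and of the top check preserves the model and the bad event, so the law of $m'$ is symmetric. Outside the bad event, $m'=\mathbb E[x_p|Y]$. By (3), the law of $m'$ therefore tends to $\nu_\infty$.

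By Lemma 2.1, for large $t$ this law is degraded with respect to $R_{\eta/2}\nu_\infty\preceq\mu$. Fix such a $t$, and put $\alpha=\alpha_t$. Degradation gives a Markov chain $x_p\to Z_p\to m'$ in which $Z_p=\mathbb E[x_p|Z_p]$ has law $\mu$. Averaging with its reflection, we take this joint distribution to be invariant under a common change of sign. Generate $Z_p$ from its conditional distribution given $(x_p,m')$. Since $m'$ is a sufficient statistic of $Y'$, we have $\mathbb E[x_p|Z_p,Y']=Z_p$. This proves (a). If $Y$ is not $\alpha$-soft, then $Y'$ determines $x_p$, which proves (b). □

## 3.2 Random Projections

**Definition 3.1.** Let a finite set of $\pm1$ variables be partitioned into *units*. Give each unit $u$ a *control* $a_u\in\{\pm1\}$ and a random pair $(\xi_u^+,\xi_u^-)$ of assignments to its variables, independently for different units. The *projection* $\Pi$ maps $a$ to the assignment $(\xi_u^{a_u})_u$. A variable $v$ of $u$ is *live* if $\xi_u^+(v)\ne\xi_u^-(v)$. We call $\Pi$ a *$\tau$-projection* if

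$$\Pr(v\text{ is live}\mid\xi_u^{b})\le\tau\qquad\text{for all }u,\ v\in u\text{ and }b\in\{\pm1\}.$$

No independence is required inside a unit. In particular, a unit may be certain to contain live variables.

Now take the computation tree with generations $0,\dots,Lt$. The edges leading down from generation $jt$ form *level* $j$. Give the edges of level $L$ conditionally independent observations with law $\mu$. Working upwards, give each edge $p$ of the other levels the observation $Z_p$ of Lemma 3.1, computed from $x_p$ and the observations $Y_p$ of its block. Let $\mathcal O$ consist of the shape, the channel outputs, the check values and all the $Z_p$.

**Proposition 3.1.** The posterior mean $m$ of the root bit $x_0$ given $\mathcal O$ has law $\mathsf D\mu$. Given the shape, $|m|$ is independent of the check values. If $h=\lfloor L/(d+1)\rfloor\ge1$, then given $\mathcal O$ the root bit and the bits of level $L$ are jointly distributed as

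$$x_0\quad\text{and}\quad\Pi_1\circ\cdots\circ\Pi_{d+1}(x_0).$$

Here $x_0$ has mean $m$, and the $\Pi_i$ are $(1-\alpha)^h$-projections, independent of each other and of $x_0$.

*Proof.* By induction upwards, using Lemma 3.1(a), each $Z_p$ has law $\mu$ and is a sufficient statistic for $x_p$ among all the observations at and below $p$, including the shape. Consequently each block follows the block model. Given $\mathcal O$ and $x_p$, its exits have distribution $\Pr(\cdot\mid Y_p,x_p)$, independently of all the bits which are not below $p$. This also gives the law of $m$.

Multiply the bits by any fixed word, and change the signs of the observations accordingly. The construction and $|m|$ are invariant. On a tree this operation can produce any change of the check values, which proves the second assertion.

For each edge $p$ above level $L$, independently draw assignments $\xi_p^\pm$ to its exits as follows.

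* If $|Z_p|<1$, draw them *independently* from $\Pr(\cdot\mid Y_p,x_p=\pm1)$.
* If $|Z_p|=1$, draw one assignment from $\Pr(\cdot\mid Y_p,x_p=Z_p)$ and use it for both.

Starting at the root and using $\xi_p^{x_p}$ at each edge generates the posterior distribution. By (2) and Lemma 3.1(b), given either assignment of the pair, the other differs from it at a specified exit with probability at most $1-\alpha$.

Split the $L$ layers of blocks into $d+1$ consecutive groups of at least $h$ layers. Each group defines a projection, whose controls are the edges at its top. In the top group, the whole tree is one unit, with control $x_0$. Fix the value of a control, and condition on the assignment used in each block of its unit. The unused assignments remain independent. A variable can be live only if, in every block along its path, the unused assignment differs from the used one at the next edge of the path. This has probability at most $(1-\alpha)^h$. □

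# 4 Circuits under Random Projections

This section does not involve codes. We first show that a projection simplifies many formulas at once. A DNF of width $w$ is an OR of terms, each an AND of at most $w$ literals.

**Lemma 4.1.** Let $\Pi$ be a $\tau$-projection, and consider at most $2^w$ DNFs of width $w$. Let $k\ge w$ and $w\tau\le1/800$. With probability at least $1-4^{-k}$, there is a decision tree of depth less than $k$ in the controls such that, at each of its leaves, each of the DNFs composed with $\Pi$ has a decision tree of depth at most $w$.

*Proof.* Order the DNFs, their terms, and the literals of each term. Fix $\Pi$ and a partial assignment $\pi$ to the controls. A term is *feasible* if it is satisfied by $\Pi(a)$ for some extension $a$ of $\pi$.

The *canonical tree* of a DNF proceeds in *steps*. A step takes the first feasible term and queries all the unassigned units which contain a live variable of that term. The tree stops with the answer false if there is no feasible term, and with the answer true if there is nothing to query. In each step, exactly one assignment to the queried controls satisfies the term. We call these the *satisfying values*.

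The *common tree* proceeds in *phases*. If some canonical tree under the current $\pi$ has a path with more than $w$ queries, take the first such DNF and path. Query all the units on that path, branch on their values, and repeat. Otherwise stop. It suffices to bound the probability that the common tree has a branch with at least $k$ queries.

If it does, fix such a branch, list the steps of its successive phases, and stop after the first step at which the number of units reaches some $\ell\ge k$. These units are distinct. For each of them, record

* the position in the term of one of its live variables,
* its value on the canonical path, and its value on the common branch,
* whether it ends a phase, ends only a step, or neither.

Record also the DNF used in each phase. There are at most $\ell/w+1\le2\ell/w$ phases, so the number of possible records is at most $(12w)^\ell4^\ell=(48w)^\ell$.

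Let $a$ be a uniform assignment to all the controls, independent of $\Pi$. For a fixed record, consider the following test. It initially knows $a$ and $\Pi(a)$, and it maintains an assignment $a'$, initially equal to $a$. At each step it finds the first term of the recorded DNF which is satisfied by $\Pi(a')$. For each recorded position, it requires the variable there to lie in an unopened unit. It then opens that unit, learning both of its assignments, and requires the variable to be live. After the step, it sets $a'$ on these units to their recorded path values. At the end of a phase, it resets the units of that phase to their recorded branch values. The test fails if any instruction cannot be carried out.

Since $a'$ differs from $a$ only on opened units, each variable examined is determined by $a$, $\Pi(a)$ and the units already opened. By Definition 3.1, the test passes with probability at most $\tau^\ell$.

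Now suppose that the record is the one produced by $\Pi$, and that $a$ takes the satisfying values on its $\ell$ units. Given $\Pi$, the latter event has probability $2^{-\ell}$. At each step, $a'$ then extends the partial assignment of the canonical tree and satisfies its first feasible term. Earlier terms are infeasible, and hence unsatisfied. So the test finds the correct term at every step, and passes. The probability that $\Pi$ produces a record is therefore at most

$$\sum_{\ell\ge k}2^\ell(48w)^\ell\tau^\ell\le\sum_{\ell\ge k}(0.12)^\ell\le4^{-k}.\qquad\square$$

The next lemma shows that, after one more projection, decision trees do not improve on the prior means.

**Lemma 4.2.** Let $x_1,\dots,x_N$ be independent bits with means $m_i$, and let them be the controls of an independent $\tau$-projection $\Pi$. Let $F_1,\dots,F_N$ be $\pm1$-valued decision trees of depth at most $w$. If $0<\varepsilon<1$ and $w\tau\le\varepsilon/4$, then

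$$\Pr\Big(\sum_i(x_i-m_i)F_i(\Pi(x))\ge\varepsilon N\Big)\le e^{-\varepsilon^2N/64}.$$

*Proof.* Denote the summands by $X_i$, so that $|X_i|\le2$. For a set $I$ of size $\ell$, the product $\prod_{i\in I}F_i$ is a decision tree of depth at most $\ell w$. Fix $\Pi$ and a path of this tree which reads no live variable of some unit $i\in I$. Whether the path is followed does not depend on $x_i$, so it contributes zero to $\mathbb E\prod_{i\in I}X_i$.

Given $x$ and $\Pi(x)$, the path followed is fixed. Suppose it reads $n_i$ variables of unit $i$. The probability that it reads a live variable of every unit in $I$ is at most $\prod_{i\in I}(n_i\tau)\le(w\tau)^\ell$. Hence $|\mathbb E\prod_{i\in I}X_i|\le(\varepsilon/2)^\ell$.

Put $b=\varepsilon/16$. Since $e^{z-z^2}\le1+z$ for $|z|\le1/2$,

$$\mathbb E\,e^{b\sum_iX_i}\le e^{4b^2N}\,\mathbb E\prod_i(1+bX_i)\le e^{(4b^2+b\varepsilon/2)N}.$$

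Markov's inequality completes the proof. □

**Proposition 4.1.** Let $x_1,\dots,x_N$ be independent bits with means $m_i$, and let $\xi=\Pi_1\circ\cdots\circ\Pi_{d+1}(x)$, where the $\Pi_j$ are $\tau$-projections independent of each other and of $x$. Suppose that

$$0<\varepsilon<1,\qquad w\tau\le\frac{\varepsilon}{800},\qquad k\triangleq\Big\lfloor\frac{\varepsilon^2N}{2^{d+7}}\Big\rfloor\ge w.$$

Fix a list of at most $2^k$ circuits with $N$ outputs, depth at most $d$ and size at most $2^w$. With probability at least $1-3\cdot2^{-k}$, every circuit $F$ in the list satisfies

$$\sum_i(x_i-m_i)F_i(\xi)<\varepsilon N. \tag{67}$$

*Proof.* We maintain the following property after $j$ projections. There is a list of at most $2^{2^jk}$ circuits of depth at most $d-j$ and size at most $2^w$, whose inputs are decision trees of depth at most $w$. On every assignment, every output vector of the original list is an output vector of the new list. The new list depends only on $\Pi_1,\dots,\Pi_j$.

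This holds for $j=0$. A gate whose inputs are such trees is a DNF of width $w$, or the negation of one. For each circuit of the current list, apply Lemma 4.1 to its bottom gates, with the projection $\Pi_{j+1}$ and with $2^jk$ in place of $k$. The probability that some application fails is at most $2^{-2^jk}$. Otherwise, make one circuit for each leaf of each common tree, replacing the bottom gates by their decision trees at that leaf. A projection does not increase the depth of the other trees. This gives the property for $j+1$.

The total failure probability is at most $2\cdot2^{-k}$. After $d$ projections there are at most $2^{\varepsilon^2N/128}$ circuits, and all their outputs are decision trees. Lemma 4.2, applied with $\Pi_{d+1}$, and a union bound add at most $2^{-k}$ to the failure probability. □

# 5 Lower Bounds on the Error Rate of Shallow Decoders

We now apply Proposition 4.1 to many disjoint computation trees at once.

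## 5.1 Decoders Designed for a Given Code

**Theorem 5.1.** Fix an LDPC ensemble with bounded degrees, parallel MBIOS channels $\mathbf c$, and $\varepsilon,\gamma\in(0,1)$. There is $\kappa>0$ such that, with probability tending to 1 as $n\to\infty$, a code drawn from the ensemble has the following property. Every $(\kappa,\gamma)$-shallow syndrome decoder or coset decoder for it satisfies

$$\Pr\Big(\text{number of errors}\le\big(P^+(\mathbf c)-\varepsilon\big)n\Big)\le2^{-n^{1-\gamma}}.$$

*Proof.* Write $P^+=P^+(\mathbf c)$. Decreasing $\varepsilon$ strengthens the claim, and the case $P^+=0$ is trivial, so assume $\varepsilon<P^+$. Choose $\eta_0$ with $P_{\rm BP}(R_{\eta_0}\mathbf c)\ge P^+-\varepsilon/4$, and take $\mu,t,\alpha$ from Lemma 3.1. Put

$$\beta=\frac\gamma3,\qquad L=\Big\lfloor\frac{\beta\ln n}{4t\ln\Delta}\Big\rfloor.$$

Choose $\kappa\in(0,1/4)$ such that $(1-\alpha)^L\le n^{-4\kappa}$ for large $n$. For $d$ as in Definition 2.1, let $w=\lceil n^{\kappa/d}\rceil$, $h=\lfloor L/(d+1)\rfloor$ and $\tau=(1-\alpha)^h$. Since $h\ge L/(2d)-1$ and $n^{\kappa/d}\ge\ln n$,

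$$\tau\le\frac{n^{-2\kappa/d}}{1-\alpha},\qquad w\tau=O\Big(\frac1{\ln n}\Big),\qquad2^d=n^{o(1)}, \tag{5}$$

uniformly in $d$.

The *neighborhood* of a variable is the part of the graph explored up to distance $2Lt+1$. It has $O(n^{\beta/2})$ nodes. Call the variable *good* if the exploration meets no node twice. For a good variable $i$, construct $\mathcal O_i$ and $m_i$ on its tree as in Section 3.2. Let $P_i$ be the mean of $(1-|m_i|)/2$ given the shape of that tree. Put $P_i=0$ for the other variables.

Explore the matching one edge at a time. The neighborhoods of two uniformly chosen variables can then be coupled with two independent computation trees, with failure probability $O(n^{\beta-1})$. By Chebyshev's inequality, $\frac1n\sum_iP_i$ tends in probability to $P_{\rm e}(\mathsf D\mu)\ge P^+-\varepsilon/4$. Fix any graph with

$$\sum_iP_i\ge(P^+-\varepsilon/3)n. \tag{6}$$

Each neighborhood meets $O(n^\beta)$ others. Greedy coloring therefore partitions the good variables into $O(n^\beta)$ classes, with disjoint neighborhoods inside each class. Discard the classes of size less than $n^{1-2\beta}$. Together they contain $o(n)$ variables.

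Consider a remaining class $I$, of size $N$, and a coset decoder. Generate the side information independently on the trees of $I$. Condition on $y$, on all the $\mathcal O_i$ with $i\in I$, and on all the bits outside these trees. The list of circuits is now fixed. Each check value is either constant or, up to a known sign, the bit on a single edge of level $L$. The trees are conditionally independent, and each is described by Proposition 3.1. A disjoint union of independent $\tau$-projections is a $\tau$-projection.

By (5), Proposition 4.1 applies with $\varepsilon/2$ in place of $\varepsilon$. Indeed, its parameter satisfies $k\ge n^{1-2\beta-o(1)}$, which exceeds both $w$ and $n^{1-\gamma}$. The number of errors of a circuit $F$ on $I$ is

$$\sum_{i\in I}\frac{1-x_iF_i}2\ \ge\ \sum_{i\in I}\frac{1-|m_i|}2-\frac12\sum_{i\in I}(x_i-m_i)F_i.$$

Hoeffding's inequality bounds the first sum on the right, and Proposition 4.1 bounds the second. We obtain

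$$\Pr\Big(\text{some circuit makes at most }\sum_{i\in I}P_i-\frac{\varepsilon N}2\text{ errors on }I\Big)\le2^{-n^{1-2\beta-o(1)}}. \tag{7}$$

Take a union bound over the classes and use (6). Outside an event of probability at most $2^{-n^{1-\gamma}}$, every circuit makes at least $(P^+-5\varepsilon/6)n-o(n)$ errors. □

**Remark 5.1.** For a regular code over a single channel, the proof uses only that the neighborhoods are trees. Since $\gamma$ may be decreased, the theorem holds for every sequence of regular Tanner graphs with fixed degrees and girth $\Omega(\ln n)$.

## 5.2 Decoders Which Read the Code and the Received Word

A general decoding algorithm is given the code and the received word, and need not work through the syndrome. We model it by a shallow decoder whose inputs are the hard decisions and the Tanner graph. The graph is presented by listing the index of the partner of each socket. The list of circuits may still depend on the reliabilities.

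**Theorem 5.2.** Consider the $(d_v,d_c)$-regular ensemble, with $3\le d_v<d_c$ and $d_v$ odd, over an MBIOS channel $c$. For all $\varepsilon,\gamma\in(0,1)$ there is $\kappa>0$ such that every $(\kappa,\gamma)$-shallow decoder which reads the graph and the hard decisions makes more than $(P^+(c)-\varepsilon)n$ errors with probability tending to 1. The probability is over the code, a uniform codeword and the noise.

*Proof.* Keep the parameters of the previous proof. The idea is to compensate for any change inside the trees by rewiring a few edges, so that the transmitted word remains a codeword.

*Instances.* Let $M=nd_v/d_c$. An *instance* is a matching together with one of its codewords. Every code has at least $2^{n-M}$ words, so each instance has probability at most $\omega\triangleq2^{M-n}/(nd_v)!$. Give every instance the weight $\omega$. The reliabilities and the error pattern are independent of the instance, and keep their true distribution.

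The *color* of an edge is the bit of its variable. Consider the fraction of variables of each color, and the fraction of checks whose first two sockets both have each given color. Let $\zeta$ be the largest deviation of these four fractions from their nominal values $1/2$ and $1/4$. We claim that

$$\text{weight}\{\zeta\ge z\}\le n^{O(1)}e^{-\Omega(nz^2)}. \tag{8}$$

Let $f$ be the fraction of negative bits, and let $Q$ be the empirical distribution of the color patterns at the checks. By the method of types, the instances with given $(f,Q)$ have total weight at most

$$n^{O(1)}\,2^{\,M-n+n(1-d_v)h_2(f)+MH(Q)},$$

where $h_2$ is the binary entropy function. Any $d_c-1$ coordinates of a pattern determine the remaining one. Let $D_i$ be the divergence of $Q$, with coordinate $i$ deleted, from the product distribution with parameter $f$. Averaging over $i$ gives $H(Q)=(d_c-1)h_2(f)-\frac1{d_c}\sum_iD_i$. The exponent therefore equals

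$$-(n-M)\big(1-h_2(f)\big)-\frac M{d_c}\sum_iD_i,$$

and (8) follows from Pinsker's inequality.

*Markings.* Let $N=\lceil n^{1-2\beta}\rceil$. A *marking* of an instance first specifies an ordered list of $N$ roots whose explorations up to distance $2Lt$ are disjoint trees. These have a fixed total number $V=O(n^{1-3\beta/2})$ of edges of level $L$. For each such edge $e$, with color $b$, the marking specifies a *switch*. This consists of

* one variable of color $b$,
* an ordered list of $(d_v+1)/2$ checks whose first two sockets have color $b$,
* an ordered list $E$ of $d_v+1$ edges of color $-b$.

Let $A$ list $e$ and the edges of the chosen variable. Let $B$ list the edges at the first two sockets of the chosen checks. We require all the chosen nodes to be distinct and outside the trees. We also require all the listed edges, over all switches, to be distinct and not internal to a tree.

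Suppose that the bit at $e$ is flipped. Flip the chosen variable as well. Writing an edge as a pair (variable socket, check socket), replace, for every $i$,

$$A_i=(a,a'),\ B_i=(g,g'),\ E_i=(o,o')\qquad\text{by}\qquad A_i=(a,o'),\ B_i=(o,g'),\ E_i=(g,a').$$

Among the check sockets involved, only the sockets $g'$ change color, and they do so in pairs. So the checks outside the trees remain satisfied. The result is a valid switch for the color $-b$, and the operation is an involution.

The marked instances thus split into *families*. A family has exactly one member for each assignment to the trees which satisfies their checks. Give each marked instance the weight $\omega/K$, where

$$K=n^N\Big[\frac n2\Big(\frac M4\Big)^{(d_v+1)/2}\Big(\frac{nd_v}2\Big)^{d_v+1}\Big]^V.$$

An instance has at most $K(1+4\zeta)^{O(V)}$ markings. By (8), the total weight of the marked instances is at most $n^{O(1)}e^{O(V^2/n)}=e^{O(n^{1-3\beta})}$.

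*Upper bound.* Fix a family, the reliabilities, the error pattern outside the trees, and the observations $\mathcal O_i$. Every input of the decoder is then constant or, up to sign, a single bit of level $L$. The trees are distributed as in Section 3, conditioned on all their check values being $+1$. By Proposition 3.1, this conditioning does not change the law of $|m_i|$. Hence (7) holds within each family, with $P_i\ge P^+-\varepsilon/4$.

Let $\mathcal B$ be the set of pairs (marked instance, noise) for which some circuit makes at most $(P^+-3\varepsilon/4)N$ errors on the roots. Summing over the families gives

$$\text{weight}(\mathcal B)\le2^{-n^{1-2\beta-o(1)}}. \tag{9}$$

*Lower bound.* Call an instance *typical* if $\zeta\le n^{-\beta}$ and at most $n^{1-\beta}$ of its variables are not good. By (8) and Markov's inequality, this has probability tending to 1. Fix a typical instance and a noise realization for which some circuit makes at most $(P^+-\varepsilon)n$ errors.

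Choose $N$ roots independently and uniformly. They have disjoint tree neighborhoods with probability at least $(1-O(n^{-\beta}))^N=e^{-O(n^{1-3\beta})}$. The circuit errs on more than $(P^+-3\varepsilon/4)N$ of them with the much smaller probability $e^{-\Omega(N)}$. Next choose the switches. Each of the $O(V)$ choices must avoid only $O(V)$ objects, so it can be made in at least $1-O(n^{-\beta})$ times its nominal number of ways.

The markings of this pair which lie in $\mathcal B$ therefore have weight at least $\omega\,e^{-O(n^{1-5\beta/2})}$. By (9), all such pairs together have probability at most

$$e^{O(n^{1-5\beta/2})}\,2^{-n^{1-2\beta-o(1)}}\longrightarrow0.\qquad\square$$

# 6 Exact Thresholds and Application to Punctured Codes

This section replaces $P^+$ by the ordinary error rate of BP. Let $\mathcal M(\mathbf c)$ and $\mathcal M^+(\mathbf c)$ be defined as in (1), with the mean-square error $\int(1-z^2)\,d\nu$ in place of $P_{\rm e}(\nu)$. Let $\chi_j=1-c_j(\{\pm1\})$, and put

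$$\Phi(v)\triangleq\sum_{j=1}^Jq_j\,\chi_j\,\lambda^{[j]}\big(1-\rho(1-v)\big).$$

We call $\mathbf c$ *non-degenerate* if the polynomial $\Phi(v)-v$ has no multiple zero in $(0,1]$. For BSCs and binary-input AWGN channels, with any puncturing, $\Phi(v)=\lambda(1-\rho(1-v))$. The condition then depends only on the degree distributions.

**Proposition 6.1.** Let $c_j\preceq c_j'$ for all $j$, with $\mathbf c\ne\mathbf c'$. Suppose that $\mathbf c$ is non-degenerate, or that $\chi_j'\ne\chi_j$ for some $j$. Then $\mathcal M^+(\mathbf c)\ge\mathcal M(\mathbf c')$.

The proof is given in the appendix.

**Theorem 6.1.** Let $\mathbf c_\sigma$, for $\sigma$ in an open interval, be distinct sets of channels which become more degraded as $\sigma$ increases. Assume that they are all non-degenerate, or that they are all erasure channels. Let $\sigma_{\rm BP}=\inf\{\sigma:P_{\rm BP}(\mathbf c_\sigma)>0\}$. For each $\sigma$, the following hold with probability tending to 1 over the code.

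(a) Syndrome decoders of depth two and polynomial size attain the bit error rate $P_{\rm BP}(\mathbf c_\sigma)+o(1)$. This vanishes if $\sigma<\sigma_{\rm BP}$.

(b) If $\sigma>\sigma_{\rm BP}$, then for every $\gamma\in(0,1)$ there is $\kappa>0$ such that the bit error rate of every $(\kappa,\gamma)$-shallow syndrome decoder is bounded away from zero.

Moreover, $P^+(\mathbf c_\sigma)=P_{\rm BP}(\mathbf c_\sigma)$ for all but countably many $\sigma$. At all these noise levels the bound of Theorem 5.1 is attained by BP.

*Proof.* Given the reliabilities, the estimate of an error bit after $\ell$ iterations of BP is a function of at most $\Delta^{2\ell}$ syndrome bits. Let $\ell\to\infty$ so slowly that this number is at most $\log_2n$, and write each function as a DNF. The concentration theorem of [2] gives (a).

If $\sigma>\sigma_{\rm BP}$, there is $\sigma'<\sigma$ with $\mathcal M(\mathbf c_{\sigma'})>0$. Proposition 6.1 gives

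$$4P^+(\mathbf c_\sigma)\ge\mathcal M^+(\mathbf c_\sigma)\ge\mathcal M(\mathbf c_{\sigma'})>0,$$

so (b) follows from Theorem 5.1.

The function $\sigma\mapsto\mathcal M(\mathbf c_\sigma)$ is monotone. At each of its continuity points, Proposition 6.1 gives $\mathcal M^+=\mathcal M$. The posterior law of BP and its limit as $\eta\downarrow0$ are then comparable in the convex order and have equal second moments. They therefore coincide. □

**Example 6.1.** For a regular ensemble with $d_v\ge2$ and $d_c\ge3$ over the BSC or the AWGN channel, $\Phi(v)=(1-(1-v)^{d_c-1})^{d_v-1}$. This is the reliability function of a monotone Boolean function which depends on at least two variables. The Moore–Shannon inequality [20] gives $v(1-v)\Phi'(v)>\Phi(v)(1-\Phi(v))$ on $(0,1)$. Thus $\Phi'>1$ at every interior fixed point, while $\Phi'(1)=0$. So Theorem 6.1 applies, with or without random puncturing.

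For the $(3,6)$ and $(7,14)$ ensembles over the BSC, the thresholds of shallow decoders are therefore about $0.084$ and $0.056$. The corresponding ML thresholds computed in [4] are $0.100$ and $0.109$.

**Example 6.2.** Table 1 of [1] lists nine intentional puncturing patterns for the ensemble

$$\lambda(x)=0.25105x+0.30938x^2+0.00104x^3+0.43853x^9,\qquad\rho(x)=0.63676x^6+0.36324x^7.$$

For $0<v<1$, put $u=1-(1-v)^6\le1-\rho(1-v)$. Then $v=1-(1-u)^{1/6}$ is a power series in $u$ whose first $i$ coefficients sum to $1-\prod_{j\le i}(1-\frac1{6j})$. This sum is $1/6$ for $i=1$, less than $0.46$ for $i\le8$, and always less than 1. It is thus smaller than the corresponding sum for $\lambda$. Summation by parts gives $\Phi(v)\ge\lambda(u)>v$. Since $\Phi'(1)=0$, the ensemble is non-degenerate.

All nine iterative thresholds in that table are consequently exact thresholds for shallow syndrome decoders. At rates $0.500$ and $0.912$, these decoders need $E_b/N_0$ of $0.393$ dB and $3.992$ dB. The ML bounds of [1] give only $0.270$ dB and $3.607$ dB.

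**Remark 6.1.** A concurrent-read, concurrent-write machine with polynomially many processors which runs in time $T$ can be simulated by circuits of polynomial size and depth $O(T)$ [21]. Above the BP threshold, such a machine therefore needs time $\Omega(\ln n/\ln\ln n)$, in the setting of either theorem of Section 5. Below the threshold, constant time suffices for any fixed bit error rate.

# 7 Summary and Outlook

We have shown that the loss of BP relative to ML decoding is shared by all shallow syndrome decoders, for LDPC ensembles over parallel MBIOS channels. Under the condition of Section 6, density evolution gives their exact threshold, and it gives their least bit error rate at all but countably many noise levels. The proof combines a small amount of side information, whose effect is controlled by the monotonicity of density evolution, with a switching lemma for dependent projections.

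The form of the size bound cannot be improved in general. On the erasure channel, once the erasure pattern is fixed, ML decoding is a linear map of the syndrome. It therefore has circuits of depth $d$ and size $2^{O(n^{1/(d-1)})}$ for every fixed $d\ge2$. We have not tried to optimize $\kappa$. If the lists could be enlarged from $2^{n^{1-\gamma}}$ to $2^{o(n)}$ circuits with a fixed $\kappa$, then Valiant's depth reduction [22] would also exclude all circuits of linear size and logarithmic depth.

Our results do not exclude every polynomial-time decoder. Such a statement is false for the erasure channel, where Gaussian elimination reaches the ML threshold. Two narrower questions remain open. The first is whether Theorem 5.1 holds for circuits which are designed for a given code and also read the received word directly. The second is whether, on the BSC, it holds for circuits with an unlimited number of parity or majority gates.

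# Appendix: Proof of Proposition 6.1

For $0\le\theta<1$, let

$$g_\theta(\nu)\triangleq\int\frac{1-z^2}{1-\theta^2z^2}\,d\nu=\int\frac{1-z^2}{1+\theta z}\,d\nu,$$

and let $g_1(\nu)\triangleq1-\nu(\{\pm1\})$. This is continuous in $\theta\in[0,1]$. If a bit with prior mean $\pm\theta$ is observed through $\nu$, its mean-square error is $(1-\theta^2)g_\theta(\nu)$. Say that $\nu$ is *noisier* than $\nu'$ if $g_\theta(\nu)\ge g_\theta(\nu')$ for all $\theta$. This is the reverse of the less-noisy order, which was applied to trees in [23].

Density evolution preserves this order. To see this, let $Z$ be one incoming message, about a bit $x_1$, and let $O$ be all the other observations. Write $\mathbb E[x_0|O,x_1]=a(O)+b(O)x_1$. For any prior on $x_0$,

$$\mathbb E\operatorname{Var}(x_0|O,Z)=\mathbb E\operatorname{Var}(x_0|O,x_1)+\mathbb E\big[b(O)^2\operatorname{Var}(x_1|O,Z)\big].$$

Given $O$, the last term does not decrease when $Z$ is made noisier. We may thus replace the messages one at a time.

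Let $\mathsf W$ and $\mathsf W'$ be the maps on variable-to-check laws for $\mathbf c$ and $\mathbf c'$. Let $\nu'=\mathsf W'\nu'$ be the limiting law for $\mathbf c'$. We may assume $\mathcal M(\mathbf c')>0$, so that $v\triangleq g_1(\nu')>0$. Define

$$\Psi(u,\theta)\triangleq g_\theta(\mathsf WR_u\nu')-g_\theta(R_u\nu').$$

This is a polynomial in $u$ whose coefficients are continuous in $\theta$. We claim that

$$\min_{0\le\theta\le1}\Psi(u,\theta)>0\qquad\text{for all sufficiently small }u>0. \tag{A.1}$$

For $\theta<1$ we have $\Psi(0,\theta)=g_\theta(\mathsf W\nu')-g_\theta(\mathsf W'\nu')>0$. Indeed, with positive probability a variable uses a channel with $c_j\ne c_j'$ and receives no noiseless message. Its error then decreases strictly under $c_j'$, since $(1-z^2)/(1+\theta'z)$ is strictly concave for $|\theta'|<1$. If some $\chi_j'\ne\chi_j$, then also $\Psi(0,1)>0$, and (A.1) follows by compactness.

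Otherwise $\Phi(v)=v$ and $\Psi(u,1)=\Phi((1-u)v)-(1-u)v$, so that

$$\partial_u\Psi(0,1)=v\big(1-\Phi'(v)\big).$$

By non-degeneracy, $\Phi'(v)\ne1$. We show that $\Phi'(v)>1$ is impossible.

Consider a computation tree of depth $h$ for $\mathbf c'$, from the edge perspective, with boundary law $\nu'$. Call a variable *open* if its outgoing message is not noiseless. Link an open variable to each child which is the only open child of its check. Linked bits are equal up to known signs. Given that the root is open, its linked descendants form a branching process with mean offspring $\Phi'(v)$.

Suppose $\Phi'(v)>1$, and choose $j$ with $c_j\ne c'_j$. On an event whose probability stays bounded away from zero, the root is open and the number of its linked descendants which use channel $j$ tends to infinity with $h$. Given the shape and the set of open variables, their outputs are independent uses of $c_j'$, conditioned not to be noiseless. This conditioned channel is informative. Otherwise $c_j'$ would be an erasure channel, and $\chi_j=\chi_j'$ would force $c_j=c_j'$. So the mean of $1-z^2$ on this event tends to zero, where $z$ is the message of the root. But $z$ has the fixed law $\nu'$, and the event lies in $\{|z|<1\}$. This is a contradiction.

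Hence $\partial_u\Psi>0$ near $(0,1)$. Together with $\Psi(0,\theta)\ge0$, this gives $\Psi(u,\theta)>0$ for $\theta$ near 1 and small $u>0$. Compactness handles the remaining $\theta$, which proves (A.1).

Fix a small $u>0$. By (A.1), $R_\eta\mathsf WR_u\nu'$ is noisier than $R_u\nu'$ for all small $\eta$. The map for the channels $R_\eta\mathbf c$ is $R_\eta\mathsf W$. By induction, all its iterates from $\delta_0$ are noisier than $R_u\nu'$. The final posterior uses at most $\Delta^2$ variable-to-check messages, so

$$\mathcal M(R_\eta\mathbf c)\ge(1-\eta)(1-u)^{\Delta^2}\mathcal M(\mathbf c').$$

Letting $\eta\downarrow0$ and then $u\downarrow0$ completes the proof. □
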